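\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Transitive Actions on Abelian Groups]{Groups Acting Transitively on the Non-Zero Elements of Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected group of finite Morley rank acting definably and faithfully on an infinite abelian group $V$, and transitively on its non-zero elements. We prove that if $G$ contains an involution other than $-1$, or if $V$ is torsion-free, then $V$ is a vector space over an algebraically closed field, and $G$ is, up to scalars, $\SL(V)$, $\Sp(V)$, or $G_2$ in characteristic $2$. Nothing is assumed about the rank of $V$ or the simple sections of $G$. This confirms, in a stronger form, the conjecture of Borovik and Deloro on transitive modules. As an application, we classify the connected doubly transitive groups of finite Morley rank and affine type in which some involution fixes two points.
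\end{abstract}

\maketitle

\section{Introduction}

To classify doubly transitive groups with an abelian normal subgroup, one has to find the groups of automorphisms of an abelian group $V$ which are transitive on $V^\#=V\setminus\{0\}$. For finite groups this is Hering's theorem \cite{hering}, which depends on the classification of finite simple groups. For algebraic groups the answer is due to Knop.

\begin{fact}{\rm \cite[Satz 1]{knop}}\label{knop}
Let $V$ be a finite dimensional vector space over an algebraically closed field $K$, and $G$ a closed connected subgroup of $\GL(V)$ transitive on $V^\#$. Then $G$ is the product of $G'$ and a group of scalars, and $G'$ is $\SL(V)$, $\Sp(V)$, or $G_2(K)$ with $\dim V=6$ and $\operatorname{char}K=2$.
\end{fact}

Borovik and Deloro proposed a finite Morley rank version of the first of these cases as a test for linearisation methods. It involves the following notion.

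\begin{definition}
A definable action of $G$ on a set $\Omega$ is \emph{generically $t$-transitive} if $G$ has an orbit on $\Omega^t$ whose complement has smaller Morley rank than $\Omega^t$.
\end{definition}

\begin{conjecture}{\cite[Conjecture 5]{bordel}}\label{conj}
Let $G$ be a connected group of finite Morley rank with $Z(G)$ finite and $G/Z(G)$ simple, acting definably and faithfully on an abelian group $V$. If $G$ is transitive on $V^\#$ and generically $2$-transitive, then the action is definably equivalent to that of $\SL_m(K)$ on $K^m$ for a definable field $K$.
\end{conjecture}

The conjecture is restated by Berkman and Borovik in \cite{bbaffine}. Our main result recovers the whole of Knop's list under a weaker hypothesis.

\begin{theorem}\label{main}
Let $G$ be a connected group of finite Morley rank acting definably and faithfully on an infinite abelian group $V$, and transitively on $V^\#$. Assume that $G$ contains an involution other than $-1$, or that $V$ is torsion-free. Then $V$ is definably a finite dimensional vector space over an algebraically closed field $K$, the action is $K$-linear, $G$ is the product of $G'$ and a group of scalars, and one of the following holds:
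\begin{enumerate}
\item $G'=\SL(V)$;
\item $G'=\Sp(V)$;
\item $G'=G_2(K)$, $\dim V=6$ and $\operatorname{char}K=2$.
\end{enumerate}
\end{theorem}

Generic $2$-transitivity supplies the required involution.

\begin{corollary}\label{cor1}
Let $G$ be a connected group of finite Morley rank acting definably, faithfully and generically $2$-transitively on an infinite abelian group $V$, and transitively on $V^\#$. Then the conclusion of Theorem~\ref{main} holds. If $Z(G)$ is finite, then $G=\SL(V)$ and $\dim V\ge3$. In particular, Conjecture~\ref{conj} is true.
\end{corollary}

The closest earlier results restrict either the rank of $V$ or the stabilisers of vectors. Modules of rank $2$ and $3$ are treated in \cite{deloro,bingo}. Berkman and Borovik \cite{bb} identify $\GL_m(K)$ when the degree of generic transitivity is at least $\rk(V)$. Sharply transitive actions on $V^\#$ correspond to near-fields, and these are fields in characteristic $0$ by Cherlin, Grundh\"ofer, Nesin and V\"olklein \cite{cgnv}, and in odd characteristic by Alt\i nel, Berkman and Wagner \cite{abw}.

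Our starting point is the linearisation theorem of \cite{bb}.

\begin{fact}{\rm \cite[Theorem 2]{bb}}\label{bblin}
Suppose that a connected group $G$ of finite Morley rank acts definably, faithfully and irreducibly on a connected elementary abelian $p$-group $V$. If some definable normal subgroup of $G$ is a quasisimple algebraic group over an algebraically closed field $K$ of characteristic $p$, then $V$ is definably a finite dimensional $K$-vector space on which $G$ acts linearly.
\end{fact}

The idea behind this result, which builds on \cite{avb}, is that a definable enveloping ring of one subgroup can linearise the whole group. In odd characteristic we have no normal algebraic subgroup, and the simple sections of $G$ are unknown. We use instead the enveloping ring of a torus, and replace normality by a bimodule argument (Theorem~\ref{join}). For induction, we pass transitivity to fixed subgroups, where \cite{bb} passes it to quotients.

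Theorem~\ref{main} translates into the following statement about permutation groups.

\begin{corollary}\label{cor2}
Let $\Gamma$ be an infinite connected doubly transitive permutation group of finite Morley rank with a non-trivial definable abelian normal subgroup. Assume that some involution fixes two points, as is the case if $\Gamma$ is generically $3$-transitive. Then $\Gamma$ is $V\rtimes G$ acting on the affine space $V$, with $G$ and $V$ as in the conclusion of Theorem~\ref{main}.
\end{corollary}

We do not settle the case where $V$ has prime exponent and $G$ has no involution other than $-1$. It is discussed in Section~\ref{affine}, where the corollaries are proved.

\section{Useful Facts}

All groups and actions are definable in one ranked universe, except that $2$-subgroups need not be definable. Our general references are \cite{abc,bn}; Zilber's Indecomposability Theorem and the Frattini argument are used freely. We write $d(A)$ for the definable hull of $A$, $\sigma(X)$ for the solvable radical of $X$, $X_v$ for the stabiliser of $v$, and $X|_U$ for the group induced by $X$ on $U$.

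A \emph{module} is a connected abelian group with a definable action. It is \emph{irreducible} if it is non-zero and has no proper non-zero invariant subgroup. If $V$ is a non-zero module, then $V^\#$ has Morley degree $1$. Hence $X^\circ$ is transitive on $V^\#$ whenever $X$ is.

A \emph{$2$-torus} is a divisible abelian $2$-group. For $2$-tori, rank and corank always refer to Pr\"ufer rank. We say that $X$ has \emph{at most odd type} if it has no infinite elementary abelian $2$-subgroup; this property passes to definable sections. It holds if $X$ has a faithful module $V$ of odd prime exponent, since commuting involutions have at most $\rk(V)$ common eigenspaces. For a $2$-subgroup $A$ of such a group,
\[
V=C_V(A)\oplus[V,A].
\]
Both summands are definable and connected, and the first projection is the average over a sufficiently large finite subgroup of $A$.

\begin{fact}\label{tori}
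Let $X$ have at most odd type, let $T$ be a maximal $2$-torus and $S$ any $2$-torus of $X$.
\begin{itemize}
\item[(a)] {\rm \cite[Chapter 10]{bn}, \cite{pw}} The Sylow $2$-subgroups of $X$ are conjugate, are finite extensions of $2$-tori, and map onto the Sylow $2$-subgroups of definable quotients.
\item[(b)] {\rm \cite[Chapters 6 and 10]{bn}} The index of $C_X(S)$ in $N_X(S)$ is finite. Subsets of $T$ which are conjugate in $X$ are conjugate in $N_X(T)$.
\item[(c)] {\rm \cite{ab,bc}} If $X$ is connected, then $C_X(S)$ is connected and every $2$-element of $X$ lies in a $2$-torus. Consequently, every $2$-element of $C_X(T)$ lies in $T$.
\end{itemize}
\end{fact}

We use this fact mostly without reference, and call $N_X(T)/C_X(T)$ the \emph{Weyl group}. The next consequence is standard.

\begin{fact}\label{lift}
Let $X$ be connected of at most odd type, $T$ a maximal $2$-torus, $B\le T$, and $\bar X=X/N$ a definable quotient. Then $N_X(T)$ maps onto $N_{\bar X}(\bar T)$, and $C_X^\circ(B)$ maps onto $C_{\bar X}^\circ(\bar B)$.
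\end{fact}

\begin{proof}
The first assertion is a Frattini argument. For the second, the chain condition and induction reduce us to $B=\langle t\rangle$. A finite extension of a $2$-torus has finitely many conjugacy classes of elements of each order. So the elements of $tN$ having the same order as $t$ form finitely many $N$-classes. Hence $NC_X(t)$ has finite index in the preimage of $C_{\bar X}(\bar t)$.
\end{proof}

A proper definable subgroup $M<X$ is \emph{strongly embedded} if it contains involutions but $M\cap M^g$ contains none for $g\notin M$. It then contains the centralisers of its involutions.

\begin{fact}{\rm \cite[Proposition 10.2, Theorem 10.19]{bn}}\label{se}
Two non-conjugate involutions of a group of finite Morley rank commute with a common involution. If $M$ is strongly embedded in $X$, then each of $X$ and $M$ has a single conjugacy class of involutions.
\end{fact}

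We turn to fields and linear groups.

\begin{fact}{\rm \cite[Chapters 8 and 9]{bn}}\label{fields}
An infinite division ring of finite Morley rank is an algebraically closed field, and has no proper infinite definable subfield. If a connected solvable group acts non-trivially on a module with no proper infinite definable submodule, then it generates a definable field of endomorphisms.
\end{fact}

\begin{fact}{\rm \cite[Theorem 8.4]{bn}, \cite{ac}}\label{aut}
A definable group of automorphisms of a simple algebraic group over an algebraically closed field consists of products of inner and graph automorphisms. A perfect central extension of finite Morley rank of such an algebraic group is algebraic.
\end{fact}

\begin{fact}{\rm \cite[Th\'eor\`eme 1]{poizat}}\label{poizat}
Let $K$ be an infinite field of finite Morley rank and characteristic $p>0$. An infinite simple definable subgroup of $\GL_m(K)$ is definably isomorphic to an algebraic group in characteristic $p$. Consequently, if $X\le\GL_m(K)$ is definable and connected, then $X/\sigma(X)$ is a direct product of such groups.
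\end{fact}

For the consequence, factor the Zariski closure of $X$ by its solvable radical to see that $X/\sigma(X)$ is definably linear. Its socle is then a product of simple algebraic groups, and is the whole group by Fact~\ref{aut}.

\begin{fact}{\rm \cite[Th\'eor\`eme A]{bt}}\label{bt}
Let $\mathbf G$ be an adjoint simple algebraic group over an algebraically closed field $K$. Let $N$ be a Zariski dense subgroup which is abstractly isomorphic to a simple algebraic group over an algebraically closed field. Then the inclusion is the composite of a field embedding and a special isogeny. In particular, $N=\mathbf G(K_0)$ for an algebraically closed subfield $K_0$ and a suitable $K_0$-structure on $\mathbf G$.
\end{fact}

\begin{fact}\label{zero}
{\rm (a) (Loveys and Wagner \cite[Theorem A.20]{bn})} A faithful irreducible torsion-free module for an infinite group is definably a finite dimensional vector space, with a linear action, over an algebraically closed field.

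{\rm (b) (\cite{poizat,mustafin,borbur,dw}; see \cite[Section 4.1]{bordel})} Let $N\le\GL_m(K)$ be infinite, definable, simple and not Zariski closed, where $\operatorname{char}K=0$. Then the Borel subgroups of $N$ are abelian and self-normalising, and they cover $N$. In each definable connected subgroup of $N$ the Borel subgroups are conjugate.
\end{fact}

\begin{fact}{\rm \cite[Proposition X.2]{abc}}\label{even}
A connected group with no non-trivial $2$-torus and no non-trivial normal $2$-subgroup is a central product of a group without involutions and quasisimple algebraic groups in characteristic $2$.
\end{fact}

\section{Linearisation Theorems}

In this section all modules have exponent $p$, an odd prime. A ring or an additive group of endomorphisms is \emph{definable} if it is a uniformly definable family.

\begin{definition}
A group $X$ is \emph{enveloped} on a module $V$ if $X|_V$ is contained in a definable ring of endomorphisms of $V$.
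\end{definition}

This property passes to subgroups of $X$, to definable subquotients of $V$, and to finite direct sums of modules. It is enough that $X|_V$ lie in a definable additive group $\mathcal B$ of endomorphisms. Indeed, put $\mathcal B_0=\{b\in\mathcal B: Xb\subseteq\mathcal B\}$. Then $\{b\in\mathcal B_0:b\mathcal B_0\subseteq\mathcal B_0\}$ is a definable ring containing $X|_V$.

Call a group \emph{reductive} if it is a central product of a definable connected abelian group and finitely many definable quasisimple algebraic groups in characteristic $p$, its \emph{components}. The corresponding facts for algebraic groups show that this class is closed under definable central quotients, and under taking connected centralisers of subgroups of $2$-tori.

\begin{lemma}\label{env}
Let $X$ be connected, faithful and enveloped on $V$.
\begin{itemize}
\item[(a)] If $V$ is irreducible, then it is definably a finite dimensional vector space over an algebraically closed field, and $X$ acts linearly.
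\item[(b)] The group $X/\sigma(X)$ is a direct product of simple algebraic groups in characteristic $p$. In particular, a definable quotient of $X$ with abelian Sylow $2$-subgroups is solvable.
\item[(c)] If $V$ is a direct sum of irreducible modules, then $X$ is reductive.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal R$ be a definable ring containing $X$. The $\mathcal R$-module $V$ is simple, so $K=\End_{\mathcal R}(V)$ is a division ring. It is definable because $V$ is cyclic. By the density theorem and the chain condition on annihilators of finite sets, $\dim_KV$ is finite. So $K$ is infinite, and Fact~\ref{fields} applies.

(b) There is a finite series of definable invariant subgroups of $V$ whose factors are either centralised by $X$ or infinite and irreducible. The subgroup acting trivially on all factors is nilpotent. By (a) and Fact~\ref{poizat}, $X/\sigma(X)$ is a subdirect product of simple algebraic groups, hence a direct product of some of them.

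(c) On each summand, $\sigma^\circ(X)$ has a non-zero weight space by (a) and the Lie--Kolchin theorem. The connected group $X$ preserves it. So $\sigma^\circ(X)$ acts by scalars on each summand and is central. Then $X=\sigma^\circ(X)X'$, and $X'$ is a perfect central extension of $X/\sigma(X)$. Apply (b) and Fact~\ref{aut}.
\end{proof}

\begin{lemma}\label{ring}
Let $X$ act faithfully on $V$, and let $S\le X$ be a $2$-torus. The ring $\mathcal E$ generated by $d(S)$ on $[V,S]$ is definable, and is a finite product of algebraically closed fields. Hence $C_X(S)$ is enveloped on $[V,S]$.
\end{lemma}

\begin{proof}
Take a series of connected definable subgroups of $[V,S]$ with $d(S)$-minimal factors. No factor is centralised by $S$, so $\mathcal E$ induces a definable field on each of them. The intersection $I$ of the kernels is a nilpotent ideal, and $\mathcal E/I$ is the product of some of these fields.

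The group $d(S)$ is divisible, so the Frobenius endomorphism of the commutative ring $\mathcal E$ is surjective. A sufficiently high power of it has kernel $I$. Thus $\mathcal E\cong\mathcal E/I$ is reduced, and $I=0$.

By indecomposability, applied in the product of the fields, every element of $\mathcal E$ is a sum of boundedly many elements of $d(S)$. So $\mathcal E$ is definable. By finiteness of rank, every definable $\mathcal E$-module is finitely generated. Therefore $\End_{\mathcal E}([V,S])$ is definable, and it contains the group induced by $C_X(S)$.
\end{proof}

Here is our substitute for Fact~\ref{bblin}.

\begin{theorem}\label{join}
Let $X$ act faithfully on $V$, and let $T\le X$ be a $2$-torus with $C_V(T)=0$. If $X$ is generated by definable connected subgroups which contain $T$ and are enveloped on $V$, then $X$ is enveloped on $V$.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the ring generated by $d(T)$ on $V$, and let $\mathcal B$ and $\mathcal B'$ be definable $\mathcal E$-bimodules of endomorphisms of $V$. By Lemma~\ref{ring}, $\mathcal B'=\mathcal Eb_1+\dots+\mathcal Eb_l$ for some $b_j$. The additive span of $\mathcal B\mathcal B'$ is therefore $\mathcal Bb_1+\dots+\mathcal Bb_l$, which is again a definable bimodule.

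By indecomposability, $X$ is a product of finitely many of the given subgroups. Each lies in a definable ring, and this ring contains $\mathcal E$. Hence $X$ lies in a definable additive group of endomorphisms.
\end{proof}

\section{Proof of Theorem \ref{main}}

Under the hypotheses of Theorem~\ref{main}, $V$ is connected and irreducible, and is either torsion-free divisible or of prime exponent. We first show that it suffices to linearise the action.

\begin{lemma}\label{linear}
Let $V=K^m$, where $K$ is an infinite field of finite Morley rank. A definable connected subgroup $G\le\GL(V)$ which is transitive on $V^\#$ satisfies the conclusion of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. The Zariski closure $\hat G$ of $G$ is described by Fact~\ref{knop}. Let $\mathbf G$ and $H$ be the images of $\hat G$ and $G$ in $\operatorname{PGL}(V)$. The group $\mathbf G$ is simple, so every non-trivial normal subgroup of $H$ is dense in it. In particular, a minimal definable normal subgroup $N$ of $H$ is simple and dense.

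It suffices to prove $N=\mathbf G$. For then $G'=\hat G'$, since commutators depend only on images modulo scalars, and $G=G'(G\cap K^*)$.

In positive characteristic, Facts~\ref{poizat} and~\ref{bt} give $N=\mathbf G(K_0)$. Intersecting $N$ with a root subgroup shows that $K_0$ is definable. So $K_0=K$.

In characteristic $0$, suppose that $N$ is not closed, and apply Fact~\ref{zero}(b). By density, $N$ has an element with exactly $m$ fixed points on $\mathbb P(V)$. A Borel subgroup $B$ containing it has the same fixed points. The group $H$ is transitive on $\mathbb P(V)$, and the Borel subgroups of a point stabiliser in $N$ are conjugate. Hence $N_H(B)$ is transitive on these $m$ points. But $N_H(B)/B\cong H/N$ by the Frattini argument, so $N_H(B)$ is connected. This is a contradiction.
\end{proof}

\begin{proposition}\label{easy}
Theorem~\ref{main} holds if $V$ is torsion-free or has exponent $2$.
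\end{proposition}

\begin{proof}
In the first case the action is linear by Fact~\ref{zero}(a). In the second, $2$-tori act trivially on $V$, and a normal $2$-subgroup has non-zero fixed vectors, so is trivial; compare \cite[Section 4]{bb}. As $G$ has involutions, Fact~\ref{even} provides a normal quasisimple algebraic subgroup, and Fact~\ref{bblin} linearises the action. In both cases Lemma~\ref{linear} applies.
\end{proof}

For the rest of this section, modules have odd prime exponent $p$. We begin with two lemmas on transitive groups.

\begin{lemma}\label{normal}
Let $L$ act faithfully on a module $W$ and transitively on $W^\#$. A definable connected normal subgroup $N$ of $L$ is abelian or irreducible on $W$.
\end{lemma}

\begin{proof}
Assume that $N$ is non-trivial and reducible. Then $C_W(N)=0$, so by indecomposability every non-zero $N$-invariant subgroup contains a non-zero connected definable one. Thus there is a proper definable irreducible $N$-submodule $A_1$. Its $L$-conjugates cover $W$; let $A_2$ be another one.

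Fix $a\in A_1^\#$. For $b\in A_2$, the conjugate of $A_1$ containing $a+b$ is generated by $a+b$. It is therefore the graph of an $N$-homomorphism $A_1\to A_2$ taking $a$ to $b$. So $\Hom_N(A_1,A_2)$ is uniformly definable, and evaluation at $a$ maps it bijectively onto $A_2$. It follows that $\End_N(A_1)$ is a definable division ring over which $A_1$ has dimension one. This ring is commutative, so $N'$ centralises $A_1$ and all its conjugates.
\end{proof}

We shall use Witt's form of the Frattini argument. Suppose that $L$ is transitive on $W^\#$, and let $P$ be a Sylow $2$-subgroup or a maximal $2$-torus of $L_v$, where $v\ne0$. Then $N_L(P)$ is transitive on $C_W(P)^\#$. If $P$ is finite or a $2$-torus, then so is $N_L^\circ(P)=C_L^\circ(P)$.

\begin{lemma}\label{rankone}
Let $L$, not necessarily connected, act faithfully on a module $W\ne0$ and transitively on $W^\#$. Assume that no non-trivial $2$-torus fixes a non-zero vector. Let $R$ be a maximal $2$-torus of $L$.
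\begin{itemize}
\item[(a)] The torus $R$ has rank one, and $-1$ is the only involution of $L^\circ$. In particular, $R$ acts freely on $W^\#$.
\item[(b)] If no element of $L^\circ$ inverts $R$, then $R$ is a Sylow $2$-subgroup of $L$. In particular, no element of $L$ inverts $R$, and no involution of $L$ fixes a non-zero vector.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v\in W^\#$, and let $P$ be a Sylow $2$-subgroup of $L_v$; it is finite. Since $C_L^\circ(P)$ is transitive on $C_W(P)^\#$, it contains a $2$-element $t$ with $tv=-v$. This element lies in a $2$-torus of $C_L^\circ(P)$. In particular $R\ne1$. By Lemma~\ref{ring}, $R$ acts on some non-zero subgroup of $W$ through the multiplicative group of a field. The kernel is finite, so $R$ has rank one. After conjugating $R$, we have
\begin{equation}\label{cent}
t\in R\le C_L(P).
\end{equation}

(a) We may assume that $L$ is connected. Then $P\le R$ by \eqref{cent}. So $\langle P,t\rangle$ is a cyclic Sylow $2$-subgroup of the stabiliser of $\{v,-v\}$. If $P\ne1$, every involution in that stabiliser fixes $v$. By transitivity, no involution could then negate a non-zero vector, which is absurd. So $P=1$, and every involution is $-1$.

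(b) Here $R$ is a Sylow $2$-subgroup of $L^\circ$. Suppose that $x\in L_v$ is an involution, and apply \eqref{cent} to $L^\circ\langle x\rangle$ with $P=\langle x\rangle$. This group then has the abelian Sylow $2$-subgroup $R\times\langle x\rangle$. The involution $-x$ also fixes a non-zero vector, so it is conjugate to $x$ in $L^\circ\langle x\rangle$. A conjugating element interchanges $x$ and $-x$, and hence so does some $2$-element. This contradicts commutativity of the Sylow $2$-subgroups. Thus $L_v$ has no involutions, and the result follows from $L=L^\circ L_v$.
\end{proof}

We say that $L^\circ$ is of \emph{cyclic type} in case (b), and of \emph{quaternion type} otherwise.

The next lemma is a form of the usual uniqueness argument in odd type; compare \cite{bcgen}.

\begin{lemma}\label{gen}
Let $X$ be connected of at most odd type, with a maximal $2$-torus $T\ne1$. Let $M<X$ be a proper definable connected subgroup, normalised by $N_X(T)$, which contains $C_X(S)$ for every subtorus $S$ of corank one in $T$. Then there is $Z\le T$ with the following properties, where $X_1=C_X^\circ(Z)$, $M_1=C_M^\circ(Z)$, and bars denote images modulo $d(Z)$.

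We have $X_1\not\le M$, but $C^\circ_{X_1}(t)\le M_1$ for all $t\in T\setminus Z$. The torus $\bar T\cong T/Z$ has rank at least two, and one of the following holds.
\begin{itemize}
\item[(i)] Some involution of $\bar X_1\setminus\bar M_1$ normalises $\bar M_1$, inverts $\bar T$, and centralises no non-trivial $2$-torus of $\bar M_1$.
\item[(ii)] The group $\tilde M=N_{\bar X_1}(\bar M_1)$ is strongly embedded in $\bar X_1$, we have $\tilde M^\circ=\bar M_1$, and $N_{X_1}(T)$ is transitive on the involutions of $\bar T$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the groups $C_X^\circ(B)\not\le M$ with $B\le T$, choose a minimal one $X_1$, and put $Z=T\cap Z(X_1)$. Then $X_1=C_X^\circ(Z)$ and $T\cap d(Z)=Z$. Minimality gives the assertion on $C^\circ_{X_1}(t)$. The group $Z$ contains no subtorus of corank one, so $\bar T$ has rank at least two.

By Fact~\ref{lift}, $\bar M_1$ contains the connected centraliser of each involution of $\bar T$, and hence of each of its involutions. It therefore contains the centraliser of each of its non-trivial $2$-tori. The Frattini argument gives $\tilde M=\bar M_1N_{\bar X_1}(\bar T)$. So $\tilde M^\circ=\bar M_1$, and $\tilde M$ is proper.

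An involution in $\tilde M\setminus\bar M_1$ centralises no non-trivial $2$-torus of $\bar M_1$. A conjugate of it normalises $\bar T$, and so inverts it. This is (i).

Otherwise all involutions of $\tilde M$ lie in $\bar M_1$. If $i\in\tilde M\cap\tilde M^g$ is an involution, then $\bar M_1\cap\bar M_1^g$ contains $C^\circ(i)$, and hence a maximal $2$-torus. Conjugacy of maximal $2$-tori gives $g\in\tilde M$. So $\tilde M$ is strongly embedded, and (ii) follows from Facts~\ref{se} and~\ref{tori}(b).
\end{proof}

We cannot linearise the groups of Lemma~\ref{rankone} in isolation. The main point of the proof is that this becomes possible when two of them occur together in a larger group.

\begin{proposition}\label{two}
Let a connected group $X$ act faithfully on a module $Y=W_1\oplus W_2$. Suppose that $X$ has a maximal $2$-torus $T=R_1\times R_2$, where $R_k$ has rank one, acts freely on $W_k^\#$, and centralises $W_{3-k}$. Let $C$ be the connected component of the subgroup preserving both $W_1$ and $W_2$, and assume that $L_k=C|_{W_k}$ is transitive on $W_k^\#$ for $k=1,2$. If $X\ne C$, then $L_k$ is enveloped on $W_k$ for some $k$.
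\end{proposition}

\begin{proof}
Let $z$ be the involution of $R_2$. It acts as $1$ on $W_1$ and as $-1$ on $W_2$, and $C=C_X^\circ(z)$. Put $C_k=C^\circ_C(W_{3-k})$ and $D=C_X(T)$, and let $F$ be the Weyl group. We make four observations.

\smallskip
(A) The only subtori of rank one in $T$ which fix non-zero vectors are $R_1$ and $R_2$. Their centralisers lie in $C$. By Lemma~\ref{ring}, $D$ and the centralisers of all other subtori of rank one are enveloped on $Y$. The group $F$ permutes $R_1$ and $R_2$. It is a $2$-group, because the automorphisms of finite order of $R_k$ are $\pm1$.

\smallskip
(B) Let $E$ be definable and connected with $T\le E\le C$. The Frattini argument gives
\[
E=(E\cap C_1)^\circ(E\cap C_2)^\circ C_E(T).
\]
In particular $C=C_1C_2D$. By Theorem~\ref{join}, if $(E\cap C_1)^\circ$ is enveloped on $W_1$, then so is $E$.

\smallskip
(C) Suppose that an element of $X$ inverts $T$. It preserves $W_1$ and $W_2$ and normalises $C$. So both $L_k$ are of quaternion type by Lemma~\ref{rankone}(b). By Fact~\ref{lift}, $C_X(R_{3-k})$ induces $L_k$ on $W_k$, and contains an element $s_k$ which inverts $R_k$.

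\smallskip
(D) \emph{For every $B\le T$, the group $X_B=C_X^\circ(B)$ is generated by the groups $C_{X_B}(S)$, where $S$ runs over the subtori of rank one in $T$.}

Otherwise apply Lemma~\ref{gen} to $X_B$ and the subgroup $M$ which they generate. Then $Z$ is finite. Alternative (ii) fails, since a $2$-group is not transitive on three involutions. So some $n\in X_1\setminus M_1$ inverts $\bar T$, and hence $T$. As $n$ centralises $BZ$, we have $BZ\le\langle z,-1\rangle$, and so $C\le X_1$. Then $C_X(R_1)$ and $C_X(R_2)$ lie in $M_1$. By (C), $n\in s_1s_2D\subseteq M_1$, a contradiction.

\medskip
\noindent\emph{Case 1: some element of $F$ interchanges $R_1$ and $R_2$.}

If this element has order $4$, its square inverts $T$, and its product with $s_1$ has order $2$ in $F$. So in any case there is a $2$-element $\tau\in N_X(T)$ which interchanges $W_1$ and $W_2$ and has $\tau^2\in T$.

For $c\ge1$, let $L_k(c)$ be the connected centraliser in $L_k$ of the subgroup of order $2^c$ in $R_k$. Then $\tau$ interchanges $L_1(c)$ and $L_2(c)$. We have $L_1(1)=L_1$, while for large $c$ the group $L_1(c)=C_{L_1}(R_1)$ is enveloped. Suppose that $L_1$ is not enveloped, and take the largest $c$ for which $L_1(c)$ is not enveloped.

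For $t\in R_1$, the element $(\tau t)^2=\tau^2t^\tau t$ of $T$ acts on $W_1$ as $\tau^2t$. We may therefore choose $y=\tau t$ so that $y^2$ has order $2^c$ on $W_1$. Since $y^2$ commutes with $y$, it has the same order on $W_2$. Thus $y^{2^c}=-1$.

The $2$-element $y$ is conjugate to some $y_0\in T$, and $y_0$ has order $2^{c+1}$ on both $W_1$ and $W_2$. The centraliser of $R_k$ in $C_X^\circ(y_0)$ is enveloped on $W_k$ by Lemma~\ref{ring}. On $W_{3-k}$ it induces a subgroup of $L_{3-k}(c+1)$, which is enveloped by the choice of $c$. By (A), (D) and Theorem~\ref{join}, $C_X^\circ(y_0)$ is enveloped on $Y$. Hence so is $C_X^\circ(y)$.

Put $E=C_C^\circ(y^2)$ and $N=(E\cap C_1)^\circ$. The group $N$ commutes with $y^2$ and with $N^y\le C_2$. So $\{nn^y:n\in N\}$ is a definable connected subgroup of $C_X(y)$, and it acts on $W_1$ as $N$ does. Thus $N$ is enveloped on $W_1$, and by (B) so is $E$. But $E|_{W_1}=L_1(c)$ by Fact~\ref{lift}, a contradiction.

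\medskip
\noindent\emph{Case 2: $F$ normalises $R_1$ and $R_2$.}

Let $O_k$ be the $X$-orbit containing $W_k^\#$. The torus $R_{3-k}$ is a maximal $2$-torus of the stabiliser of any vector in $W_k^\#$. The tori $R_1$ and $R_2$ are not conjugate, by Fact~\ref{tori}(b). Hence $O_1\ne O_2$. We show that one of the summands is $X$-invariant.

By (D), there is a subtorus $S$ of rank one such that $Q=C_X(S)$ does not centralise $z$. Then $S\ne R_1,R_2$, so $S$ projects onto both factors of $T$. Since $F$ acts on these factors by signs, $Q$ has trivial Weyl group. By Lemma~\ref{env}(b) and Fact~\ref{lift}, $Q$ is solvable. So is $D\le Q$.

The group $Q$ acts linearly over the product of fields generated by $d(S)$. Working over this ring, choose a $Q$-submodule $U$ minimal among those on which $z$ does not commute with $Q$, and a maximal submodule $U'<U$. Put $U_k=U\cap W_k$. By the Lie--Kolchin theorem, $z$ acts on $U/U'$ as a sign. Interchanging the indices if necessary, assume that it is $-1$. Then $U_1=C_{U'}(z)$, which is $Q$-invariant by minimality of $U$.

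Let $\mathcal U$ be the additive group of those $\phi\in\Hom(U_2,U_1)$ for which
\[
u_1+u_2\longmapsto u_1+\phi(u_2)+u_2
\]
is induced by an element of $Q$. Every $zz^q$ with $q\in Q$ acts in this way, so $\mathcal U\ne0$. The group $\mathcal U$ is invariant under conjugation by $D$. Conjugation by $d(R_2)$ shows that $\mathcal U\mathcal E\subseteq\mathcal U$, where $\mathcal E$ is the ring generated by $d(R_2)$ on $W_2$.

Let $U_0<U_2$ be the common kernel of the elements of $\mathcal U$. The group $D$ acts $\mathcal E$-linearly on $U_2/U_0$. By the Lie--Kolchin theorem there is $a\in U_2\setminus U_0$ such that $\mathcal Ea+U_0$ is $D$-invariant. Then $\mathcal Ua$ is a non-zero subgroup of $W_1$. It is $D$-invariant, because for $g\in D$,
\[
g(\mathcal Ua)=\mathcal U(ga)\subseteq\mathcal U\mathcal Ea=\mathcal Ua.
\]
By (B), $C_1D$ is transitive on $W_1^\#$. So the $C_1$-translates of $\mathcal Ua$ cover $W_1$. Now $a+\mathcal Ua\subseteq O_2$ and $C_1$ fixes $a$, whence $a+W_1\subseteq O_2$. Transitivity of $C$ on $W_2^\#$ gives $Y\setminus W_1\subseteq O_2$. Therefore $O_1=W_1^\#$, and $W_1$ is $X$-invariant.

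Define $\mathcal V\le\Hom(W_2,W_1)$ in the same way as $\mathcal U$, with $X$ and $Y$ in place of $Q$ and $U$. It is definable, and it is non-zero because $z$ is not central in $X$. The images of its elements generate a $C$-invariant subgroup, so $W_1=\phi_1(W_2)+\dots+\phi_l(W_2)$ for some $\phi_j\in\mathcal V$.

An endomorphism $f$ of $W_1$ with $f\mathcal V\subseteq\mathcal V$ is definably determined by $(f\phi_1,\dots,f\phi_l)\in\mathcal V^l$. These endomorphisms thus form a definable ring. It contains $C_1|_{W_1}$, since conjugation by $C_1$ acts on $\mathcal V$ as left multiplication. By (B), $L_1$ is enveloped.
\end{proof}

Now let $G$ and $V$ be as in Theorem~\ref{main}, with $V$ of exponent $p$. Fix a maximal $2$-torus $T$ of $G$, of rank $r$. A \emph{block} is a non-zero subgroup $C_V(S)$, where $S$ is a subtorus of corank one in $T$.

\begin{lemma}\label{blocks}
{\rm (a)} For $v\ne0$, the maximal $2$-tori of $G_v$ have rank $r-1$.

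{\rm (b)} There are finitely many blocks $W_k=C_V(S_k)$, $k=1,\dots,n$. We have $n\ge2$ and $V=W_1\oplus\dots\oplus W_n$, and $N_G(T)$ permutes the blocks transitively.

{\rm (c)} The connected groups $G_k=C_G(S_k)|_{W_k}$ satisfy the hypotheses of Lemma~\ref{rankone}. For $k\ne l$, $T$ induces $T|_{W_k}\times T|_{W_l}$ on $W_k\oplus W_l$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal $2$-torus of a stabiliser; after conjugation, $S\le T$. Put $W=C_V(S)$. The group $C_G(S)|_W$ is transitive on $W^\#$, and its stabilisers contain no non-trivial $2$-torus. By Lemma~\ref{rankone}, $T|_W$ has rank one and acts freely on $W^\#$. The maximal subtorus of $C_T(W)$ is $S$. This proves (a), and $C_V(T)=0$.

By Lemma~\ref{ring}, $V$ is a sum of subgroups on which $T$ acts through multiplicative groups of fields. So the blocks generate $V$. By (a) and Fact~\ref{tori}(b), the corresponding subtori are conjugate to $S$ in $N_G(T)$. For $k\ne l$ we have $T=S_kS_l$, so $W_k\le[V,S_l]$. Hence the sum is direct, and therefore finite. The torus induced on $W_k\oplus W_l$ has rank two, so it is the whole product.

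Finally, if $n=1$, then $S=1$ and $G=G_1$ has no involution other than $-1$, contrary to hypothesis.
\end{proof}

\begin{proposition}\label{local}
Each $G_k$ is enveloped on $W_k$.
\end{proposition}

\begin{proof}
The groups $G_k$ are conjugate; suppose that they are not enveloped. We shall find $A\le\langle T,-1\rangle$ such that, after renumbering,
\begin{equation}\label{mix}
C_V(A)=W_1\oplus W_2,\ \text{ and $C_G^\circ(A)$ does not preserve both summands.}
\end{equation}
This will suffice. Indeed, $C_G(A)=C_G(A_0)$, where $A_0=T\cap\langle A,-1\rangle$ acts by signs on $W_1$ and $W_2$. By Fact~\ref{lift}, $C_G^\circ(A_0S_k)$ induces $G_k$ on $W_k$ for $k=1,2$, and it preserves both summands. So Proposition~\ref{two} applies to the group induced by $C_G^\circ(A)$ on $W_1\oplus W_2$, with $L_k\ge G_k$, and gives a contradiction.

\medskip
\noindent\emph{Quaternion type.}
By Fact~\ref{lift}, there is a $2$-element $s_k\in C_G(S_k)$ which normalises $T$ and inverts $T/S_k$. It has order two on $T$, so $s_k^2\in C_T(s_k)$. It inverts the rank one torus $R_k=[T,s_k]$, and $T=S_kR_k$.

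If $S_k\cap R_k\ne1$, then $C_T(s_k)=S_k$. In that case $s_k$ induces a non-central involution in $G_k$, contrary to Lemma~\ref{rankone}. So $T=S_k\times R_k$, and $s_k$ fixes every involution of $T$.

A finite subgroup of $\GL_r(\mathbb Z_2)$ which is trivial modulo $2$ is elementary abelian, by Minkowski's lemma. Hence the $s_k$ commute on $T$, and $s_l$ normalises $S_k$ and $R_k$. If $s_l$ inverts $R_k$, then $R_l=R_k$ and $[S_k,s_l]\le S_k\cap R_k=1$, so $l=k$. Therefore $R_k\le S_l$ for $l\ne k$, and the torus $A=R_3\cdots R_n$ has $C_V(A)=W_1\oplus W_2$.

Take $v=w_1+w_2$ with $w_k\in W_k^\#$. The torus $A$ lies in a maximal $2$-torus of $G_v$, which is conjugate in $C_G(A)$ to a subtorus of $T$. So the connected group $C_G(A)$ moves $v$ into a block. This gives \eqref{mix}.

\medskip
\noindent\emph{Cyclic type.}
For $A\le\langle T,-1\rangle$, the group $C_V(A)$ is a sum of blocks. Choose $A$ so that $Y=C_V(A)$ is minimal subject to containing at least two blocks. Some $t\in T$ induces on $Y$ an involution other than $-1$. If $Y$ contained three blocks, then one of $\pm t$ would centralise at least two of them, but not $Y$, contrary to minimality. So $Y=W_1\oplus W_2$, say.

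Take $v=w_1+w_2$ with $w_k\in W_k^\#$. Let $P\ge A$ be a Sylow $2$-subgroup of the stabiliser of $v$ in $\langle G,-1\rangle$. Let $S$ be its maximal $2$-torus, and put $W=C_V(S)$ and $L=C_G(S)|_W$. The pair $(L,W)$ is conjugate to $(G_1,W_1)$. Apply Lemma~\ref{rankone}(b) to the group induced on $W$ by the normaliser of $S$ in $\langle G,-1\rangle$. It shows that $P$ centralises $W$. Thus $v\in W\le Y$.

Let $N_0$ be the kernel of $C_G(S)$ on $[V,S]$, and put $N=N_0^\circ$. Then $N$ acts faithfully on $W$. Both $A$ and $N$ preserve the decomposition $V=W\oplus[V,S]$, with $A$ trivial on the first summand and $N$ trivial on the second. So $N\le C_G^\circ(A)$.

Suppose that \eqref{mix} fails. Then $[W_k,N]\le W_k\cap W$ for $k=1,2$. If $N\ne1$, one of these intersections is non-zero, and it does not contain $v$. So $N$ is reducible on $W$. In either case $N$ is abelian, by Lemma~\ref{normal}.

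The group $C_G(S)/N_0$ is enveloped on $[V,S]$. Its quotient $L/(N_0|_W)$ has abelian Sylow $2$-subgroups, so is solvable by Lemma~\ref{env}(b). Since $N_0/N$ is finite and $L$ is connected, $L$ is solvable. By Fact~\ref{fields} it is enveloped on $W$, contrary to our assumption. Hence \eqref{mix} holds.
\end{proof}

It remains to pass from the blocks to $V$.

\begin{proposition}\label{global}
The group $G$ is enveloped on $V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{ring} and Theorem~\ref{join}, there is a largest definable connected subgroup $M\ge T$ which is enveloped on $V$. It is normalised by $N_G(T)$. By Lemma~\ref{ring} and Proposition~\ref{local}, it contains $C_G(S)$ for every subtorus $S$ of corank one.

A $T$-invariant subgroup of $V$ is the sum of its intersections with the blocks. As $G_k$ is transitive on $W_k^\#$, every $M$-invariant subgroup is a sum of blocks. The $N_G(T)$-translates of a minimal non-zero one generate $V$. So $V$ is a direct sum of irreducible $M$-modules, and $M$ is reductive by Lemma~\ref{env}(c).

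Suppose $M\ne G$. Apply Lemma~\ref{gen} with $X=G$, and keep its notation. The groups $M_1$ and $\bar M_1$ are reductive, and $X_1$ is not enveloped. Let $Z_0$ be the maximal subtorus of $Z$. By Lemma~\ref{ring}, $C_V(Z_0)\ne0$. So $C_V(Z_0)$ contains a block, say $W_1$.

\medskip
\noindent\emph{Alternative} (i).
Let $j$ be the involution given there. A lift of $j$ to $N_{X_1}(T)$ inverts $T/Z$, and hence $T/Z_0$. So it normalises $S_1$ and inverts $T|_{W_1}$. By Lemma~\ref{rankone}(b), $G_1$ is of quaternion type, and in particular non-abelian. The lift centralises $Z$, so $Z$ acts by signs on $W_1$. By Fact~\ref{lift}, the subgroup $C_G^\circ(ZS_1)$ of $M_1$ induces $G_1$ on $W_1$. Hence $\bar M_1$ has a component $J$.

The involution $j$ normalises the infinite group $\bar T\cap J$, so it normalises $J$. By Fact~\ref{aut} it induces on $J/Z(J)$ an algebraic automorphism of order at most two. Since $p$ is odd, the connected centraliser of this automorphism is a non-trivial reductive algebraic group \cite{steinberg}. So $j$ centralises a non-trivial $2$-torus of $J$, a contradiction.

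\medskip
\noindent\emph{Alternative} (ii).
We first show that the involutions of $\bar M_1$ are central in it, using a rank count taken from the theory of strongly embedded subgroups \cite{altinel}. Let $I$ and $I_0$ be the sets of involutions of $\bar X_1$ and $\tilde M$. By Fact~\ref{se},
\[
\rk(I)-\rk(I_0)=\rk(\bar X_1)-\rk(\tilde M)>0.
\]
So there is $w\in I\setminus\tilde M$ with $\rk(I\cap\tilde Mw)\ge\rk(I_0)$. The group $H=\tilde M\cap\tilde M^w$ has no involutions, and contains $w'w$ for all $w'\in I\cap\tilde Mw$.

For $i\in I_0$, the map $w'\mapsto i^{w'w}$ is injective on $I\cap\tilde Mw$. Otherwise $i$ centralises some $h=w'w''\ne1$. This element lies in $H$ and is inverted by $w'$, so $w'\notin C(h)$. Thus $i$ and $w'$ are not conjugate in $C(h)\langle w'\rangle$, and they commute with a common involution. This forces $w'\in\tilde M$, which is false.

Therefore every $H$-orbit on $I_0$ has rank $\rk(I_0)$, and $H^\circ\le\bar M_1$ is transitive on each class of involutions of $\bar M_1$. Let $J$ be a component of $\bar M_1$, and project $\bar M_1$ onto $J/Z(J)$. The image of $H^\circ$ has no involutions. So it is solvable by Fact~\ref{poizat}, and lies in a Borel subgroup. The image of any class of involutions meets this Borel subgroup, and therefore lies in it. By simplicity this image is trivial. So all involutions of $\bar M_1$ are central.

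Each component is then of type $\SL_2$, and its unique involution lies in $\bar T$. If $\bar T$ has rank $s$, there are at most $s$ components. But $N_{X_1}(T)$ is transitive on the $2^s-1>s$ involutions of $\bar T$. So there are no components. Hence $M_1=C_G(T)$ is abelian, and $\tilde M=N_{\bar X_1}(\bar T)$.

A non-trivial $2$-element of $\tilde M$ lies in some $\bar T^g$, and strong embedding gives $g\in\tilde M$. So it lies in $\bar T$. It follows that the Weyl group $F$ of $X_1$ has odd order, and $T$ is a Sylow $2$-subgroup of $X_1$. Since $F$ fixes no involution of $\bar T$, we have $Z=C_T(F)$. By coprime action this is a direct factor of $T$. So $Z=Z_0$ is a $2$-torus, and $X_1=C_G(Z)$.

The proper non-trivial subtorus $S_1/Z$ of $\bar T$ is not $F$-invariant. So $C_V(Z)$ contains a second block, say $W_2$. Take $v=w_1+w_2$ with $w_k\in W_k^\#$. By Lemma~\ref{blocks}(c) there is $t\in T$ with $tv=-v$; in particular $t\notin Z$.

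The torus $Z$ lies in a maximal $2$-torus of $G_v$, so the maximal $2$-tori of $(X_1)_v$ have rank $r-1$. The $2$-element $t$ normalises $(X_1)_v$, and hence one of these tori, say $S$. The Sylow $2$-subgroups of $X_1$ are abelian, so
\[
S\le C^\circ_{X_1}(t)\le M_1=C_G(T).
\]
Thus $S$ is a subtorus of corank one in $T$, and $v$ lies in a block. This final contradiction proves $M=G$.
\end{proof}

For $V$ of odd exponent, Theorem~\ref{main} follows from Proposition~\ref{global}, Lemma~\ref{env}(a) and Lemma~\ref{linear}. The other cases are covered by Proposition~\ref{easy}. \hfill$\Box$

\section{Doubly Transitive Groups of Affine Type}\label{affine}

Both corollaries rest on a familiar observation. The generic orbit on tuples is unique, and so it is invariant under permutations of the coordinates.

\begin{proof}[Proof of Corollary~\ref{cor1}]
Choose $(v,w)$ in the generic orbit with $v\ne\pm w$. Some element of $G$ interchanges $v$ and $w$, and hence so does some $2$-element. A power of the latter is an involution fixing $v+w$. So Theorem~\ref{main} applies.

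If $Z(G)$ is finite, then $G=G'$ by connectedness. The groups $\SL_2(K)$, $\Sp(V)$ and $G_2(K)\le\Sp_6(K)$ preserve a non-degenerate alternating form. Its value is constant on each orbit of pairs, so none of these groups is generically $2$-transitive. Hence $G=\SL(V)$ with $\dim V\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The abelian normal subgroup $V$ is regular. So $\Gamma=V\rtimes G$, where the point stabiliser $G$ is connected, faithful on $V$, and transitive on $V^\#$. An involution fixing two points is conjugate to an involution of $G$ fixing a non-zero vector, and Theorem~\ref{main} applies. If $\Gamma$ is generically $3$-transitive, then $G$ is generically $2$-transitive on $V$, and the preceding proof supplies such an involution.
\end{proof}

To classify all connected doubly transitive groups of finite Morley rank and affine type, it remains to prove the following.

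\begin{conjecture}
Let a connected group $G$ of finite Morley rank act definably and faithfully on an infinite elementary abelian $p$-group $V$, and transitively on $V^\#$. If no involution fixes a non-zero vector, then the action is linear over a definable algebraically closed field.
\end{conjecture}

By Lemma~\ref{linear}, this would leave only $K^*$ acting on $K$ and groups with $G'=\SL_2(K)$ acting on $K^2$. For odd $p$ and trivial stabilisers, the conjecture is the theorem of \cite{abw}. For $p=2$ it includes the classification of near-fields of finite Morley rank and characteristic $2$, which is left open there.

\end{document}
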